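\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tsp}{\widetilde{sp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\RKHA}{\mathbf{RKHA}}
\newcommand{\UE}{\mathbf{UE}}

\title{The image of the spectrum functor on\\ reproducing kernel Hilbert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reproducing kernel Hilbert algebra (RKHA) is a reproducing kernel Hilbert space whose pointwise multiplication is bounded on the Hilbert space tensor square. Giannakis and Montgomery proved that the spectrum is a monoidal functor on RKHAs with a unit or a countable weak approximate unit, and that all compact subsets of $\mathbb R^n$ occur as spectra. We remove the hypothesis on units and determine the image of the functor. It consists exactly of the uniform Eberlein compacta, and a localization of the category of RKHAs is monoidally equivalent to the category of pointed uniform Eberlein compacta. Countable diagrams and actions of second countable locally compact groups lift through the functor, while diagrams of size $\aleph_1$ and actions of Polish groups need not. The uniform closures of unital RKHAs are shown to be exactly the Hilbert generated uniform algebras.
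\end{abstract}

\section{Introduction}

In \cite{GM24}, Giannakis and Montgomery call a reproducing kernel Hilbert space (RKHS) $\HH$ a reproducing kernel Hilbert algebra (RKHA) if
$$\Delta(k_x)=k_x\otimes k_x$$
defines a bounded operator $\HH\to\HH\otimes\HH$. This strengthens a definition from \cite{DG23}. Their main theorem makes the spectrum a monoidal functor on unital RKHAs, and on RKHAs with a countable weak approximate unit. By restricting algebras built from subconvolutive weights, they also realize every compact subset of $\mathbb R^n$ as a spectrum.

More spectra can be obtained from other work. Kuznetsova \cite{Kuz08} constructed subconvolutive weights giving regular algebras on every $\sigma$-compact abelian group. Her weight on $\bigoplus_{\mathbb N}\mathbb Z$, together with the restriction argument of \cite{GM24}, yields all compact metrizable spaces. Compact groups give nothing larger, since a summable positive weight forces the dual group to be countable. The weighted Fock spaces of \cite{GLM+25} are RKHAs whose spectrum is a Hilbert ball in the weak topology, and related algebras with kernels $\Lambda(\ip{x}{y})$ appear in \cite{GLM26} and the appendices of \cite{GM26}. These algebras consist of holomorphic functions, so restricting one to a closed set need not produce that set as a spectrum.

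In this article we determine the image of the spectrum functor. A compact space is \emph{uniform Eberlein} if it is homeomorphic to a weakly compact subset of a Hilbert space. Our main result, theorem~\ref{thm:main}, shows that the spectrum is monoidal on all RKHAs and that its image is exactly the class of uniform Eberlein compacta, pointed in the nonunital case. Each such space is the spectrum of an RKHA that is regular as a Banach algebra. Each continuous map between such spaces comes from a morphism, and countably many maps can be lifted at once. As a consequence, inverting the morphisms that induce homeomorphisms turns the spectrum into a monoidal equivalence of categories. The metric on the spectrum can also be prescribed up to a factor $1+\varepsilon$; see theorem~\ref{thm:approx}.

The algebras come from fixed point equations for kernels. The simplest one, $h=q+h^2$, is solved by a power series in $q$ and is a case of the Fock space construction above. We put additional terms in the equation to make composition operators bounded. We then control the spectrum by passing to the subalgebra generated by the elements on which smooth functions operate. The use of a smooth functional calculus to obtain regularity is classical.

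The last section also treats group actions. Boundedness of Koopman operators on a given RKHS can restrict the dynamics severely; see the discussion in \cite{GM26}. In theorem~\ref{thm:group} we show that there is no restriction if the space may be chosen: any continuous action of a second countable locally compact group on a uniform Eberlein compact $K$ acts strongly continuously on an RKHA with spectrum $K$. Proposition~\ref{prop:sharp} shows that countability is optimal for diagrams and that local compactness cannot be omitted for groups. Finally, theorem~\ref{thm:uniform} identifies the uniform algebras that arise as closures of RKHAs.

\subsection{Results from RKHS theory}\label{sec:prelim}

Kernels are positive semidefinite, inner products are linear in the first variable, and $k_y=k(\cdot,y)\in\HH(k)$. We write $k\preceq k'$ if $k'-k$ is a kernel, and $k^2$ for the pointwise square. We also put
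$$\norm{k}_\infty=\sup_x k(x,x)=\sup_{x,y}\abs{k(x,y)},\qquad d_k(x,y)=\norm{k_x-k_y},$$
$$[f](x,y)=f(x)\overline{f(y)},\qquad (k\circ F)(x,y)=k(F(x),F(y)).$$
The quantity $d_k^2$ is additive in $k$. The following facts are standard \cite{Aro50,PR16}.
\begin{enumerate}[(i)]
\item The order $\preceq$ is preserved by sums, products and pullbacks. We have $k\preceq c^2k'$ iff $\HH(k)\subset\HH(k')$ with inclusion of norm at most $c$. An inclusion of RKHSs is automatically bounded.
\item A function $f$ lies in $\HH(k)$ with $\norm f\le c$ iff $[f]\preceq c^2k$. Hence closed balls of $\HH(k)$ are closed under pointwise limits.
\item For $F\colon X\to X'$, the rule $k_x\mapsto k'_{F(x)}$ defines a bounded operator $T_F$ iff $k'\circ F\preceq c^2k$ for some $c$, iff $\HH(k')\circ F\subset\HH(k)$. Then $\norm{T_F}\le c$ and $T_F^*f=f\circ F$.
\item Call a family of functions $(u_i)$ \emph{square bounded} if $\sup_x\sum_i\abs{u_i(x)}^2<\infty$. The RKHS of $\sum_i[u_i]$ then consists of the uniformly convergent sums $\sum_i c_iu_i$ with $c\in\ell^2$. Such a sum has norm at most $\norm c_2$. An orthonormal basis $(u_i)$ of $\HH(k)$ satisfies $k=\sum_i[u_i]$.
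\end{enumerate}

A kernel $k$ on a compact Hausdorff space $K$ is \emph{admissible} if $\HH(k)\subset C(K)$. By uniform boundedness, this holds iff $k$ is bounded and all $k_y$ are continuous. Admissibility is therefore preserved by sums, products, continuous pullbacks and uniform limits. The admissible kernels with $\norm k_\infty\le r$ form a complete metric space under the supremum norm, on which $k\mapsto k^2$ is $2r$-Lipschitz.

Following \cite{GM24}, $\RKHA$ is the category of RKHAs whose morphisms are the operators $T_F$, and $\RKHA_{\mathbf u}$ is the full subcategory of those containing $1$. Both are monoidal under the Hilbert space tensor product. The adjoint $\Delta^*$ is pointwise multiplication, so an RKHA is a Banach algebra in an equivalent norm, and its closed subalgebras are RKHAs. By (iii) applied to the diagonal map,
\begin{equation}\label{eq:rkha}
\HH(k)\text{ is an RKHA}\iff k^2\preceq Ck\text{ for some }C.
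\end{equation}
We identify a character $\ip{\cdot}{\xi}$ with the vector $\xi$, and give the spectrum and the pointed spectrum the weak topology:
$$sp(\HH)=\{\xi\ne0:\Delta\xi=\xi\otimes\xi\},\qquad \tsp(\HH)=sp(\HH)\cup\{0\}.$$
The algebra has the \emph{compact support property} if for each $\xi\in sp(\HH)$ and each neighborhood $U$ of $\xi$, some $f\in\HH$ is nonzero at $\xi$ and vanishes on $sp(\HH)\setminus U$.

\section{Reproducing kernel Hilbert algebras with prescribed spectrum}

We treat two settings at once. In the \emph{unital} setting, $K$ is a compact Hausdorff space. In the \emph{pointed} setting, $K$ also has a base point, all maps preserve base points, and all functions and kernels on $K$ vanish there. Every construction below respects this convention.

\begin{defn}
An RKHA $\HH\subset C(K)$ is a \textbf{model} of $K$ if $1\in\HH$ and $x\mapsto k_x$ is a bijection onto $sp(\HH)$ (unital setting), or if $x\mapsto k_x$ is a bijection onto $\tsp(\HH)$ (pointed setting). An admissible kernel $q$ is \textbf{separating} if $\HH(q)$ separates the points of $K$ and, in the unital setting, contains $1$.
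\end{defn}

The bijection is continuous, hence a homeomorphism. Every uniform Eberlein compact has a real separating kernel. Indeed, embed it in a Hilbert space with any base point at $0$, and take $\operatorname{Re}\ip xy$, adding $1$ in the unital setting.

Let $\mathcal S$ be the set of smooth $\varphi\colon\mathbb R\to\mathbb C$ with $\varphi(0)=0$. For an RKHA $\HH\subset C(K)$, define
$$D(\HH)=\{u\in\HH: u\text{ is real valued and }\varphi\circ u\in\HH\text{ for all }\varphi\in\mathcal S\},$$
and let $\HH^\flat$ be the closed subalgebra generated by $D(\HH)$. If $u\in D(\HH)$ and $\varphi\in\mathcal S$, the real and imaginary parts of $\varphi\circ u$ are again in $D(\HH)$, so $\varphi\circ u\in\HH^\flat$. If $\HH$ has a real kernel then so does $\HH^\flat$, because it is invariant under complex conjugation.

\begin{lem}\label{lem:flat}
If the kernel of $\HH^\flat$ is separating, then $\HH^\flat$ is a model of $K$ with the compact support property. If $\HH_1,\HH_2$ are RKHAs with $\HH_2\circ F\subset\HH_1$, then $\HH_2^\flat\circ F\subset\HH_1^\flat$.
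\end{lem}

\begin{proof}
Let $\chi$ be a character of $\HH^\flat$ and put $c_u=\chi(u)$ for $u\in D=D(\HH)$. The formula
$$\theta_u(\varphi)=\varphi(0)+\chi\big((\varphi-\varphi(0))\circ u\big)$$
defines a unital homomorphism on $C^\infty(\mathbb R,\mathbb C)$ that annihilates $t-c_u$. Thus $t-c_u$ is not invertible, and $c_u$ is real. Since $\varphi-\varphi(c_u)$ is a smooth multiple of $t-c_u$, we get $\theta_u(\varphi)=\varphi(c_u)$.

As $\chi\neq0$, there is $u_0\in D$ with $c_{u_0}\ne0$. Take a finite set $E\subset D$ containing $u_0$ and $0<\delta<\abs{c_{u_0}}$. For $u\in E$ choose a smooth $\varphi_u$ supported in $[c_u-\delta,c_u+\delta]$ with $\varphi_u(c_u)=1$, and put
$$f=\prod_{u\in E}\varphi_u\circ u.$$
The factor for $u_0$ is in $\HH^\flat$ and the others are in $\mathbb C1+\HH^\flat$. Hence $f\in\HH^\flat$ and $\chi(f)=\prod_u\theta_u(\varphi_u)=1$. In particular $f\ne0$, so the closed set
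$$K_{E,\delta}=\{x\in K:\abs{u(x)-c_u}\le\delta\text{ for all }u\in E\}$$
is nonempty. By compactness some $x$ belongs to all these sets. Then $\chi$ agrees with evaluation at $x$ on $D$, and so on $\HH^\flat$. This proves that $\HH^\flat$ is a model.

Since $D$ separates points, the sets $K_{E,\delta}$ form a neighborhood base at $x$. The function $f$ vanishes off $K_{E,\delta}$, which gives the compact support property. For the last claim, composition with $F$ is a bounded homomorphism taking $D(\HH_2)$ into $D(\HH_1)$.
\end{proof}

To produce elements of $D(\HH)$ we use the functions $v_n(t)=e^{int}-1$. On $[-1,1]$, each $\varphi\in\mathcal S$ agrees with a smooth $2\pi$-periodic function. Hence
\begin{equation}\label{eq:fourier}
\varphi(t)=\sum_{n\ne0}a_nv_n(t)\quad(\abs t\le1),\qquad a_n=O(\abs n^{-N})\text{ for every }N.
\end{equation}

\begin{lem}\label{lem:seed}
For every admissible kernel $q$ there is a real admissible kernel $s$ such that $d_s\le Cd_q$ for some $C$, $\HH(q)\subset\HH(s)$, and $\HH(s)\subset\HH^\flat$ for every RKHA $\HH\subset C(K)$ containing $\HH(s)$.
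\end{lem}

\begin{proof}
List the real and imaginary parts of an orthonormal basis of $\HH(q)$. Multiply them by a constant $c>0$ to get a family $(e_\gamma)$ with $\sum_\gamma e_\gamma(x)^2\le1$. Then $\sum_\gamma\abs{e_\gamma(x)-e_\gamma(y)}^2=c^2d_q(x,y)^2$. Define
$$s=\sum_\gamma\sum_{n\ne0}[\,n^{-2}v_n\circ e_\gamma\,].$$
Since $v_n$ is $\abs n$-Lipschitz and vanishes at $0$, this family is square bounded and $d_s\le 2c\,d_q$. The kernel is real by the symmetry $n\mapsto-n$.

By \eqref{eq:fourier} and (iv), $\sum_\gamma b_\gamma\,\varphi\circ e_\gamma\in\HH(s)$ for all $\varphi\in\mathcal S$ and $b\in\ell^2$. Taking $\varphi(t)=t$ gives $\HH(q)\subset\HH(s)$. If $\HH\supset\HH(s)$, then every $e_\gamma$ belongs to $D(\HH)$. Thus $\HH^\flat$ contains the functions $v_n\circ e_\gamma$, whose span is dense in $\HH(s)$.
\end{proof}

The first application is that every separating kernel is a small perturbation of the kernel of a model.

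\begin{thm}\label{thm:approx}
Let $q$ be a separating kernel on $K$ and let $\varepsilon>0$. There is a model $\HH(k)$ of $K$ with the compact support property such that
$$q\preceq k,\qquad\norm{k-q}_\infty\le\varepsilon,\qquad d_q\le d_k\le(1+\varepsilon)d_q.$$
If $q$ is real, then $k$ may be taken real.
\end{thm}

\begin{proof}
Take $s$ from lemma~\ref{lem:seed}. After rescaling we may assume $\norm q_\infty,\norm s_\infty\le1$. For $0<\delta\le1/16$, the map $h\mapsto q+\delta s+\delta h^2$ is a contraction of the admissible kernels with $\norm h_\infty\le2$. Its fixed point satisfies
$$h=q+\delta s+\delta h^2,$$
and is real if $q$ is. By \eqref{eq:rkha}, $\HH(h)$ is an RKHA, and it contains $\HH(s)$. Clearly $\norm{h-q}_\infty\le5\delta$. Also
$$d_{h^2}(x,y)=\norm{h_x\otimes h_x-h_y\otimes h_y}\le2\sqrt2\,d_h(x,y),$$
so $(1-8\delta)d_h^2\le(1+C^2\delta)d_q^2$, with $C$ independent of $\delta$.

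Let $k$ be the kernel of $\HH(h)^\flat$. This closed subspace of $\HH(h)$ contains $\HH(q)$ by lemma~\ref{lem:seed}. The inclusion is contractive because $q\preceq h$. Hence $q\preceq k\preceq h$, and the estimates follow for small $\delta$. Lemma~\ref{lem:flat} gives the remaining claims.
\end{proof}

In particular, every weakly compact subset of a Hilbert space is weakly homeomorphic to the spectrum of a unital RKHA by a map that distorts norm distances by at most $1+\varepsilon$. One cannot take $\varepsilon=0$. Distinct characters are linearly independent, so a spectrum never contains three collinear points.

Next we make composition operators bounded. A power series in $q$ is not suited to this, since $q\circ F\preceq cq$ only gives $q^n\circ F\preceq c^nq^n$. We put the maps into the fixed point equation instead.

\begin{thm}\label{thm:diagram}
Let $(K_i)_{i\in I}$ be uniform Eberlein compacta and let $F_a\colon K_{i(a)}\to K_{j(a)}$ be continuous maps. Suppose that $\{a:i(a)=i\}$ is at most countable for each $i$. Given RKHSs $E_i\subset C(K_i)$, there are models $\HH_i\supset E_i$ of $K_i$, with real kernels and the compact support property, such that each $F_a$ induces a morphism $\HH_{i(a)}\to\HH_{j(a)}$.
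\end{thm}

\begin{proof}
Add a separating kernel to the kernel of $E_i$ and apply lemma~\ref{lem:seed}. Scale the resulting kernel $s_i$ so that $\norm{s_i}_\infty\le1/16$. Choose $c_a>0$ with $\sum_{i(a)=i}c_a\le1/4$ for each $i$, and consider the system
$$h_i=s_i+h_i^2+\sum_{i(a)=i}c_a\,h_{j(a)}\circ F_a\qquad(i\in I).$$
The right side preserves the families of real admissible kernels with $\sup_i\norm{h_i}_\infty\le1/4$. It is $3/4$-Lipschitz on them, so there is a solution. This solution satisfies
$$s_i\preceq h_i,\qquad h_i^2\preceq h_i,\qquad c_a\,h_{j(a)}\circ F_a\preceq h_{i(a)}.$$
Thus $\HH(h_i)$ is an RKHA containing $\HH(s_i)$, and $\HH(h_{j(a)})\circ F_a\subset\HH(h_{i(a)})$. By lemmas~\ref{lem:flat} and~\ref{lem:seed}, the algebras $\HH_i=\HH(h_i)^\flat$ have the required properties.
\end{proof}

\section{The RKHA category}

Let $\UE$ and $\UE^*$ be the categories of uniform Eberlein compacta and of pointed ones, with continuous maps and pointed continuous maps. Monoidal functors are understood in the strong sense. A diagram of spaces \emph{lifts} if it is isomorphic to the image of a diagram of RKHAs under the spectrum.

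\begin{thm}\label{thm:main}
\begin{enumerate}[(i)]
\item The spectrum is a faithful symmetric monoidal functor
$$\tsp\colon(\RKHA,\otimes)\to(\mathbf{Top}^*_{\mathbf{cpt,Haus}},\wedge).$$
\item A pointed space is homeomorphic to some $\tsp(\HH)$ iff it is a uniform Eberlein compact. In that case $\HH$ can be chosen with a real kernel and the compact support property.
\item Every diagram in $\UE^*$ in which each object is the source of at most countably many arrows lifts.
\item Let $W$ be the class of morphisms that $\tsp$ sends to homeomorphisms. Then $\tsp$ induces a monoidal equivalence
$$\RKHA[W^{-1}]\simeq\UE^*.$$
\end{enumerate}
The same statements hold for $sp$ on $\RKHA_{\mathbf u}$, with unpointed spaces and the cartesian product.
\end{thm}

\begin{proof}
(i) The set $\tsp(\HH)$ is bounded by $\norm\Delta$. It is defined by the weakly closed conditions $\ip{fg}\xi=\ip f\xi\ip g\xi$, so it is weakly compact. A morphism $T$ satisfies $\Delta T=(T\otimes T)\Delta$ and therefore restricts to a pointed continuous map of spectra. The restriction determines $T$, since $\tsp(\HH)$ contains every $k_x$.

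Consider the map
$$\Phi\colon\tsp(\HH_1)\times\tsp(\HH_2)\to\tsp(\HH_1\otimes\HH_2),\qquad\Phi(\xi_1,\xi_2)=\xi_1\otimes\xi_2.$$
Its range is bounded, so continuity can be checked against elementary tensors, where it is clear. It takes the value $0$ exactly when $\xi_1=0$ or $\xi_2=0$. To find the other fibers we use the argument of Gelbaum and Tomiyama for Banach algebra tensor products \cite{Gel59,Tom60}, which needs no approximate unit. Given a character $\chi$ of $\HH_1\otimes\HH_2$, choose $a,b$ with $\chi(a\otimes b)=1$ and set
$$\chi_1(f)=\chi(fa\otimes b),\qquad\chi_2(g)=\chi(a\otimes gb).$$
Then $\chi_1(f)\chi_1(f')=\chi(ff'a^2\otimes b^2)=\chi_1(ff')$, and likewise for $\chi_2$. Moreover
$$\chi_1(f)\chi_2(g)=\chi(fa^2\otimes gb^2)=\chi(f\otimes g).$$
So $\chi=\chi_1\otimes\chi_2$. If also $\chi=\psi_1\otimes\psi_2$ for characters $\psi_1,\psi_2$, the defining formulas give $\chi_i=\psi_i$. Hence $\Phi$ induces a continuous bijection on the smash product, which is a homeomorphism by compactness. Naturality and compatibility with the associators, unitors and flips are identities between elementary tensors, and $\tsp(\mathbb C)=\{0,1\}$ is the unit for $\wedge$.

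(ii) We have seen that $\tsp(\HH)$ is weakly compact in $\HH$. The converse is theorem~\ref{thm:approx}.

(iii) Apply theorem~\ref{thm:diagram}. The resulting morphisms satisfy all relations of the diagram because $\tsp$ is faithful.

(iv) Let $\mathbf S$ be the category whose objects are the RKHAs and whose morphisms are the pointed continuous maps between their spectra. By (i) and (ii), it has a monoidal structure for which the evident functor $Q\colon\RKHA\to\mathbf S$ is strict monoidal and $\mathbf S\to\UE^*$ is a monoidal equivalence. It remains to show that any functor $\Psi$ on $\RKHA$ that inverts $W$ factors uniquely through $Q$. This is a calculus of fractions in the sense of \cite{GZ67}, and we verify it directly.

Let $M,N$ be models of $K,L$ and let $F\colon K\to L$ be a pointed continuous map. By theorem~\ref{thm:diagram} there is a model $M'$ of $K$ containing the RKHS $M+N\circ F$. The identity of $K$ induces a morphism $M'\to M$ in $W$, and $F$ induces a morphism $M'\to N$. Define
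$$\Psi_{M,N}(F)=\Psi(M'\to N)\,\Psi(M'\to M)^{-1}.$$
Any two choices of $M'$ lie in a third, so the result is independent of the choice. If $F$ already induces a morphism $M\to N$, taking $M'=M$ gives $\Psi_{M,N}(F)=\Psi(T_F)$. Now let $G\colon L\to L'$ be another map and let $P$ be a model of $L'$. Choose models $N'\supset N+P\circ G$ and $M'\supset M+N'\circ F$. Then $M'\to N$ factors through $N'$, and
$$\Psi_{N,P}(G)\,\Psi_{M,N}(F)=\Psi(N'\to P)\,\Psi(M'\to N')\,\Psi(M'\to M)^{-1}=\Psi_{M,P}(GF).$$

An arbitrary RKHA $\HH$ becomes a model $\hat\HH$ of $\tsp(\HH)$ when $f$ is viewed as the function $\xi\mapsto\ip f\xi$. The identity operator is a morphism $\iota_\HH\colon\HH\to\hat\HH$ in $W$, and it is natural in $\HH$. The required functor on $\mathbf S$ sends $F\colon\tsp(\HH_1)\to\tsp(\HH_2)$ to
$$\Psi(\iota_{\HH_2})^{-1}\,\Psi_{\hat\HH_1,\hat\HH_2}(F)\,\Psi(\iota_{\HH_1}).$$
It is unique because the same formula, with $Q$ in place of $\Psi$, expresses every morphism of $\mathbf S$ through images of morphisms and inverses of images of $W$.

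In the unital case, characters satisfy $\ip1\xi=1$ and morphisms satisfy $T^*1=1$. So $sp(\HH)$ is compact and is preserved by morphisms, and $\Phi$ restricts to a homeomorphism $sp(\HH_1)\times sp(\HH_2)\to sp(\HH_1\otimes\HH_2)$. The rest of the proof is the same, using unital models.
\end{proof}

Necessity in (ii) holds for any commutative Banach algebra isomorphic to a Hilbert space, so the weaker definition of \cite{DG23} yields no further spectra. Separable uniform Eberlein compacta are metrizable, which rules out $\beta\mathbb N$ and $[0,1]^{\mathbb R}$. Some weakly compact subsets of Banach spaces are ruled out as well \cite{BS76}.

A countable weak approximate unit $(\eta_n)$ tends to $1$ pointwise on $sp(\HH)$, which is then the union of the compact sets $\{\abs{\eta_n}\ge1/2\}$. So the monoidal theorem of \cite{GM24} concerns only $\sigma$-compact spectra. The general situation is as follows, where $X^+$ is the one point compactification.

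\begin{prop}
A locally compact Hausdorff space $X$ is the spectrum of
\begin{enumerate}[(i)]
\item an RKHA iff $X^+$ is uniform Eberlein;
\item a separable RKHA iff $X$ is second countable;
\item an RKHA whose norm and weak topologies agree on the spectrum iff $X$ is metrizable.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\tsp(\HH)=sp(\HH)^+$, (i) follows from theorem~\ref{thm:main}. Necessity in (iii) is clear. Necessity in (ii) holds because weakly compact subsets of a separable Hilbert space are metrizable.

A metrizable $X$ is a topological sum of second countable spaces $X_\alpha$. Choose $u_{\alpha,n}\in C_0(X_\alpha)$ with $\abs{u_{\alpha,n}}\le2^{-n}$ that separate the points of $X_\alpha^+$, and extend them by zero. Then $q=\sum_{\alpha,n}[u_{\alpha,n}]$ is a separating kernel on the pointed space $X^+$, and $x\mapsto q_x$ is norm continuous on $X$. Theorem~\ref{thm:approx} gives a model with $d_k\le2d_q$, which proves (iii). If $X$ is second countable, the kernel sections at a countable dense set are total, so this model is separable.
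\end{proof}

\subsection{Group actions}

Theorem~\ref{thm:diagram} covers actions of countable groups. For flows and other continuous groups, we replace the sum in its proof by an integral. We use the Gleason--Yamabe theorem in the following form \cite{Tao14}: for each identity neighborhood $O$ in a locally compact group, there are an open subgroup $G_0$ and a compact normal subgroup $N$ of $G_0$ such that $N\subset O$ and $G_0/N$ is a Lie group.

\begin{thm}\label{thm:group}
Let a second countable locally compact group $G$ act continuously on a uniform Eberlein compact $K$. There is a model $\HH$ of $K$ with the compact support property on which $U_gf=f\circ g^{-1}$ is a strongly continuous representation by bounded algebra automorphisms.
\end{thm}

\begin{proof}
\emph{Step 1: averaging kernels.} Let $\mu$ be a right Haar measure. We first build an integrable inverse weight, in the manner of \cite{HP06}. Take compact symmetric identity neighborhoods $V_1\subset V_2\subset\cdots$ whose interiors cover $G$, and finite sets $B_n$ with $V_nV_1\subset V_1B_n$. Put $r_n=3^n\abs{B_n}$ and
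$$w(g)=\min\{r_{n_1}\cdots r_{n_m}: m\geq1,\ g\in V_{n_1}\cdots V_{n_m}\}.$$
This function is Borel, symmetric, submultiplicative and locally bounded. Since $V_{n_1}\cdots V_{n_m}\subset V_1B_{n_1}\cdots B_{n_m}$, we have $\int w^{-1}d\mu\le\mu(V_1)\sum_{m\ge1}2^{-m}$. Normalize $\mu$ so that $\int w^{-1}d\mu=1$. For admissible $k$ define
$$\Av k=\int_G(k\circ g)\,w(g)^{-1}d\mu(g).$$

To see that $\Av k$ is well defined and admissible, expand $k=\sum_i[f_i]$ in an orthonormal basis and fix $y$. The orbit $Gy$ is separable, so only countably many $f_i$ are nonzero on it. Hence $k(gx,gy)=\sum_if_i(gx)\overline{f_i(gy)}$ is Borel in $g$. The integral of each term is continuous in $x$, by joint continuity of the action and compactness of $K$. The series of integrals converges uniformly in $x$ by Cauchy--Schwarz, since $\sum_i\int\abs{f_i(gy)}^2w(g)^{-1}d\mu(g)<\infty$.

The map $\Av$ is order preserving and $1$-Lipschitz. Right invariance and the inequality $w(g)\le w(gt^{-1})w(t)$ give
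\begin{equation}\label{eq:quasi}
(\Av k)\circ t\preceq w(t)\Av k\qquad(t\in G).
\end{equation}

\emph{Step 2: functional calculus.} We construct an admissible kernel $s$ and a point separating family of real functions $u$ with $\varphi\circ u\in\HH(\Av s)$ for all $\varphi\in\mathcal S$. Start with real continuous functions $e_\gamma$ that separate points and satisfy $\sum_\gamma e_\gamma^2\le1$. In the unital setting include a nonzero constant among them. By the Gleason--Yamabe theorem there are functions $\beta_j\ge0$ on $G$ of integral $1$, with supports shrinking to the identity, each lifted from a smooth compactly supported function on a Lie quotient of an open subgroup. The functions
$$u_{j,\gamma}(x)=\int_G\beta_j(g)e_\gamma(gx)\,d\mu(g)$$
are bounded by $1$ and tend to $e_\gamma$ pointwise as $j\to\infty$. So they separate points.

Fix $j$ and omit it from the notation, writing $G_0/N$ for the Lie quotient. For $t\in G_0$,
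$$u_\gamma(tx)=\int_G\beta(gt^{-1})e_\gamma(gx)\,d\mu(g)$$
depends only on the class of $t$ in $G_0/N$, and it does so smoothly. Let $B$ be a closed coordinate ball about the identity of $G_0/N$. Let $\mathcal E$ be the $L^2$ Sobolev space on $B$ of an integer order $m>\frac12\dim B$, with $\mathcal E=\mathbb C$ if $\dim B=0$. Differentiating under the integral shows that $\partial_t^\alpha u_\gamma(tx)$ is continuous on $B\times K$. Minkowski's inequality gives $\sum_\gamma\abs{\partial_t^\alpha u_\gamma(tx)}^2\le C$ there for $\abs\alpha\le m$. By the chain rule,
$$\sum_{\abs\alpha\le m}\abs{\partial_t^\alpha v_n(u_\gamma(tx))}\le C\abs n^m\sum_{\abs\alpha\le m}\abs{\partial_t^\alpha u_\gamma(tx)}\qquad(n\ne0).$$
Therefore the continuous maps $z_{\gamma,n}\colon K\to\mathcal E$ given by $z_{\gamma,n}(x)(t)=\abs n^{-m-1}v_n(u_\gamma(tx))$ satisfy $\sum_{\gamma,n}\norm{z_{\gamma,n}(x)}_{\mathcal E}^2\le C$. Their coordinates in an orthonormal basis of $\mathcal E$ form a square bounded family. Let $s_j$ be its kernel.

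Evaluations at points of $B$ are uniformly bounded on $\mathcal E$. So $\norm{v_n\circ u_\gamma\circ t}_{\HH(s_j)}\le C\abs n^{m+1}$ for all $t$ in the preimage $V\subset G_0$ of $B$. For $f=\varphi\circ u_\gamma$, the expansion \eqref{eq:fourier} now gives $[f]\circ t\preceq C_\varphi s_j$ for $t\in V$. Equivalently, $[f]\preceq C_\varphi\,s_j\circ g$ for $g\in V^{-1}$. Integrating over this identity neighborhood shows that $f\in\HH(\Av s_j)$. Finally put $s=\sum_j\varepsilon_js_j$, where the $\varepsilon_j>0$ satisfy $\sum_j\varepsilon_j\norm{s_j}_\infty\le1/16$.

\emph{Step 3: the algebra.} The map $h\mapsto\Av(s+h^2)$ is a contraction of the admissible kernels with $\norm h_\infty\le1/4$. By \eqref{eq:quasi}, its fixed point satisfies $h\circ g\preceq w(g)h$ for all $g$. Applying this to $g^{-1}$ gives $h\preceq w(g)\,h\circ g$, and so $h^2\preceq w(g)^2\,h^2\circ g$. Integration yields
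$$\Big(\int_Gw^{-3}d\mu\Big)h^2\preceq\Av(h^2)\preceq h.$$
Thus $\HH(h)$ is a $G$-invariant RKHA containing $\HH(\Av s)$, and every $u_{j,\gamma}$ lies in $D(\HH(h))$. By lemma~\ref{lem:flat}, $\HH=\HH(h)^\flat$ is an invariant model with the compact support property.

We have $\norm{U_g}\le w(g)^{1/2}$, and $g\mapsto f(g^{-1}x)$ is continuous for all $f$ and $x$. So $U$ is locally bounded and weakly continuous. Weak integrals of $U_gf$ against functions in $C_c(G)$ have norm continuous orbits. They span a weakly dense, hence norm dense, subspace. Therefore $U$ is strongly continuous.
\end{proof}

\subsection{Diagrams that do not lift}

Replacing $\HH$ by $\hat\HH$ shows that a diagram lifts iff its spaces have models for which all of its maps induce morphisms. We do not characterize the uncountable diagrams with this property. The following examples show that the hypotheses above are needed, and that the spectrum functor has no section. The second example is close to Megrelishvili's theorem \cite{Meg01} that the increasing homeomorphism group of $[0,1]$ has no nontrivial semitopological compactification.

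\begin{prop}\label{prop:sharp}
In both settings the following hold.
\begin{enumerate}[(i)]
\item There is a diagram of two uniform Eberlein compacta and $\aleph_1$ parallel arrows that does not lift.
\item No model of $[0,1]$ is invariant under the Polish group of increasing homeomorphisms. (In the pointed setting the base point is $0$.)
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $K$ and $L$ be the one point compactifications of the discrete sets $\omega_1\times\mathbb N$ and $\omega_1$. Each is homeomorphic to an orthonormal set together with $0$. For every countably infinite ordinal $\beta$, fix a bijection $b_\beta\colon\mathbb N\to\beta$. Define $F_\beta\colon K\to L$ by
$$F_\beta(b_\beta(i),n)=b_\beta(n)\quad\text{for }i\le n,$$
and $F_\beta=\infty$ elsewhere. Points of $\omega_1$ have finite preimages, so $F_\beta$ is continuous.

Suppose that models $\HH_K,\HH_L$ make every $T_{F_\beta}$ bounded. By Shilov's idempotent theorem \cite{Kan09}, $\HH_L$ contains the indicator function $1_\alpha$ of each point $\alpha\in\omega_1$. Hence there are $N$ and a countably infinite set $B\subset\omega_1$ with $\norm{1_\alpha}\le N$ for $\alpha\in B$. Let $k$ be the kernel of $\{f\in\HH_K:f(\infty)=0\}$. Each section of $k$ has countable support. So we can choose distinct $\xi_1,\xi_2,\ldots\in\omega_1$ recursively, with $k_{(\xi_i,n)}\perp k_{(\xi_j,n)}$ for all $i\ne j$ and all $n$.

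Fix a countable ordinal $\beta$ containing $B$ and every $\xi_j$. Given $M$, choose $\alpha=b_\beta(n)\in B$ with $n\ge b_\beta^{-1}(\xi_j)$ for all $j\le M$. The function $f=1_\alpha\circ F_\beta$ vanishes at $\infty$ and equals $1$ at $(\xi_1,n),\dots,(\xi_M,n)$. Bessel's inequality gives
$$M\le\norm k_\infty\norm f^2\le\norm k_\infty\norm{T_{F_\beta}}^2N^2,$$
which fails for large $M$.

(ii) Suppose $\HH$ is an invariant model, and take a nonconstant $f\in\HH$. The sets $\{g:\norm{f\circ g}\le N\}$ are closed under uniform convergence in the group and cover it. By Baire's theorem there are $g_0$, $N$ and $\delta>0$ such that $f_0=f\circ g_0$ satisfies $\norm{f_0\circ g}\le N$ whenever $\norm{g-\mathrm{id}}_\infty<\delta$. Choose $a<b<a+\delta$ with $f_0(a)\ne f_0(b)$. Let $g$ be the identity off $(a,b)$ and satisfy $g(x)>x$ on $(a,b)$. The functions $f_0\circ g^n$ have norm at most $N$, so their pointwise limit is in $\HH$. This limit equals $f_0(a)$ at $a$ and $f_0(b)$ on $(a,b]$, which contradicts continuity.
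\end{proof}

\subsection{Uniform closures of RKHAs}

The uniform closure of a unital RKHA in $C(sp(\HH))$ is a uniform algebra with the same spectrum. It also records any analytic structure, so it is a finer invariant than the spectrum. A Banach space is \emph{Hilbert generated} if some bounded operator from a Hilbert space into it has dense range. All separable spaces are Hilbert generated, and $C(K)$ is Hilbert generated iff $K$ is uniform Eberlein \cite{BS76}.

\begin{thm}\label{thm:uniform}
A uniform algebra $A$ with spectrum $K$ contains a uniformly dense unital model of $K$ iff $A$ is Hilbert generated.
\end{thm}

The proof uses Mi\v s\v cenko's lemma \cite{Mis62}: if each point lies in only countably many members of an indexed family of sets, then any set $Y$ has only countably many finite minimal covers from that family. (Otherwise uncountably many such covers form a $\Delta$-system. By minimality the root misses a point of $Y$, and that point lies in uncountably many members.)

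\begin{proof}
Necessity is clear. For sufficiency, the range of a generating operator together with the constants is a dense RKHS $E_0\subset A$. We construct RKHSs $E_0\subset E_1\subset\cdots$ inside $A$.

Given $E_n$, let $S$ be an orthonormal basis. It is square bounded, so only countably many of its elements are nonzero at any given point. Fix a finite set $P\subset S$ and put $\pi_P=\prod_{u\in P}u$. Consider the pairs $(Z,R)$ of the following kind:
\begin{itemize}
\item $Z\subset\mathbb C^P$ is a closed polydisc with rational center and radii;
\item $R\subset S$ is a minimal finite set with no common zero on $K_Z=\{x:(u(x))_{u\in P}\in Z\}$.
\end{itemize}
By Mi\v s\v cenko's lemma there are only countably many such pairs. For $z\in Z$, the functions $u-z_u$ $(u\in P)$ and $v\in R$ have no common zero on the spectrum $K$. So there are $b_u,b'_v\in A$ with
\begin{equation}\label{eq:bezout}
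1=\sum_{u\in P}(u-z_u)b_u+\sum_{v\in R}vb'_v.
\end{equation}
By compactness of $Z$, we can select finitely many of these identities so that every $\zeta\in Z$ satisfies
\begin{equation}\label{eq:near}
\sum_{u\in P}\abs{\zeta_u-z_u}\,\norm{b_u}_\infty<1
\end{equation}
for one of them. For fixed $P$, only countably many coefficients $b_u,b'_v$ occur in the selected identities. List the nonzero ones, together with $1$, as $b_{P,1},b_{P,2},\dots$, normalized to have supremum norm $1$. Since $\sum_P\abs{\pi_P(x)}^2\le\exp\sum_{u\in S}\abs{u(x)}^2$, the family
$$\frac{\pi_P\,b_{P,j}^{\,m}}{j(m+1)}\qquad(P\subset S\text{ finite},\ j\ge1,\ m\ge0)$$
is square bounded. Let $E_{n+1}$ be its RKHS. It lies in $A$, and it contains $E_n$ because the family includes $S$.

Let $q$ be a sum of positive multiples of the kernels of the $E_n$, converging uniformly and with $\norm q_\infty\le1/16$. Solve $h=q+h^2$ by iteration from $0$. The sections of every iterate are in $A$, so $\HH(h)\subset A$. This is an RKHA containing each $E_n$. Let $\HH$ be its closed subalgebra generated by $\bigcup_nE_n$, and let $\chi$ be a character of $\HH$.

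We claim that $\chi$ agrees with a point evaluation on each $E_n$. If not, compactness gives a finite $S'\subset S$ on which $\chi$ agrees with no point evaluation. Let $P=\{u\in S':\chi(u)\ne0\}$ and $\zeta=(\chi(u))_{u\in P}$. The common zero set of $S'\setminus P$ has compact image in $\mathbb C^P$, and this image misses $\zeta$. Hence there is a pair $(Z,R)$ as above with $\zeta\in Z$ and $R\subset S'\setminus P$. Take a selected identity \eqref{eq:bezout} for which \eqref{eq:near} holds.

Write $\pi=\pi_P$, so that $\chi(\pi)\ne0$. Each coefficient $b$ of the identity satisfies $\pi b^m\in\HH$ and $\norm{\pi b^m}_\HH\le C(m+1)\norm b_\infty^m$, with $C$ independent of $m$. Since $(\pi b)^m=\pi^{m-1}(\pi b^m)$,
$$\left\lvert\frac{\chi(\pi b)}{\chi(\pi)}\right\rvert^m=\left\lvert\frac{\chi(\pi b^m)}{\chi(\pi)}\right\rvert\le C'(m+1)\norm b_\infty^m.$$
Letting $m\to\infty$ gives $\abs{\chi(\pi b)}\le\norm b_\infty\abs{\chi(\pi)}$. Now multiply \eqref{eq:bezout} by $\pi$ and apply $\chi$, which vanishes on $R$. We obtain
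$$\abs{\chi(\pi)}=\Big\lvert\sum_{u\in P}(\zeta_u-z_u)\chi(\pi b_u)\Big\rvert<\abs{\chi(\pi)},$$
a contradiction. This proves the claim.

Since $E_0$ separates points, the same point serves for all $n$. Therefore $\chi$ is a point evaluation, and $\HH$ is a model of $K$. It is dense in $A$ because it contains $E_0$.
\end{proof}

\end{document}
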